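\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\s}{{\mathbb S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\cw}{\curlywedge}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Biharmonic maps of index one from every Riemannian two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Biharmonic maps, index, mountain pass, spectral parameter}
\subjclass{58E20, 58E05, 53C07}

\begin{abstract}
We prove that every Riemannian two-sphere $M$ admits a non-harmonic biharmonic map into the unit three-sphere, of index one and bienergy $8\pi^2/\mathrm{Area}(M)$. Any path of sphere-valued maps joining harmonic maps of different energies must reach this level, which is also the exact level at which the bienergy ceases to be coercive on the component of the constant maps. In particular, for the round metric, the sphere of radius $1/\sqrt2$ is the global mountain pass between the constants and the equator.
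\end{abstract}

\maketitle

\section{Introduction}

Biharmonic maps go back to the programme of Eells and Sampson~\cite{ES}, in which spaces of maps are studied through the critical points of geometric functionals. For a map $\phi:(M,g)\to(N,h)$, with $M$ compact and tension field $\tau(\phi)=\tr\nabla d\phi$, the {\em energy} and the {\em bienergy} are:
$$E(\phi)=\frac12\int_M|d\phi|^2\,v_g,\qquad E^2(\phi)=\frac12\int_M|\tau(\phi)|^2\,v_g .$$
A critical point of $E^2$ is called {\em biharmonic}. When $N$ is the unit sphere $\s^n$, this means:
\begin{equation}\label{bih}
\Delta^\phi\tau(\phi)=|d\phi|^2\tau(\phi)-\tr\langle\tau(\phi),d\phi\cdot\rangle d\phi\cdot ,
\end{equation}
all our Laplacians being non-negative. We write $(I(V),V)$ for the second variation of $E^2$. The {\em index} of $\phi$ is the largest dimension of a space of vector fields on which this form is negative definite.

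Harmonic maps are the zeros of $E^2$, and Jiang~\cite{Jia} showed that there is no other critical point if $N$ is non-positively curved. The basic non-harmonic example is the {\em tropic} $\s^m(1/\sqrt2)\subset\s^{m+1}$ (cf.~\cite{CMO}). Loubeau and Oniciuc motivate it by a mountain pass picture, since it lies between two zeros of the bienergy, a pole and the equator, and they confirm the infinitesimal part of this picture:

\begin{theorem}\cite{LO}\label{thLO}
The tropic $\s^m(1/\sqrt2)\to\s^{n}$, $n>m$, has index one.
\end{theorem}

Two questions follow. Is the tropic really the lowest pass, among all paths of maps? And is there a corresponding critical point when the domain has no symmetry? The usual min-max theorems answer neither, because the bienergy does not control the energy. On a two-sphere, the Palais--Smale condition fails already at level zero, along the conformal orbit of any non-constant harmonic map.

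This article answers both questions for the two-sphere. From now on, $(M,g)$ is an oriented two-sphere with an arbitrary smooth metric, $|M|$ is its area and:
$$c_M=\frac{8\pi^2}{|M|}.$$

\begin{theorem}\label{thA}
There exists a smooth biharmonic map $\phi:(M,g)\to\s^3$ such that $|\tau(\phi)|=4\pi/|M|$ at every point. Its bienergy is $c_M$ and, as a map into $\s^n$ for any $n\geq3$, its index is one.
\end{theorem}

Let $\mathcal M_n=W^{2,2}(M,\s^n)$ be the natural domain of $E^2$.

\begin{theorem}\label{thB}
Every continuous path in $\mathcal M_n$ $(n\geq2)$ which joins two harmonic maps of different energies contains a map $\phi$ with:
$$\int_M|\tau(\phi)|\,v_g\geq4\pi,\qquad\text{and hence}\qquad E^2(\phi)\geq c_M .$$
For the round metric and $n\geq3$, the min-max value of $E^2$ between a constant map and the equator is therefore $c_M$, and it is attained at the tropic.
\end{theorem}

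The level $c_M$ is sharp for every metric, in the following sense. For $c>0$, let $\mathcal C_c$ be the connected component of $\{\phi\in\mathcal M_n: E^2(\phi)<c\}$ which contains the constant maps.

\begin{theorem}\label{thC}
Let $n\geq3$. Then $\mathcal C_c$ is bounded in $W^{2,2}$ if and only if $c\leq c_M$. The map of Theorem~\ref{thA} can be chosen in the closure of $\mathcal C_{c_M}$.
\end{theorem}

To our knowledge, earlier constructions on the two-sphere all require a special metric. The one in~\cite{LO} starts from a harmonic map of constant energy density, and gives a map into $\s^3$ only if $M$ is round. Baird and Kamissoko~\cite{BK} introduced the idea of adapting the metric to a given map, and Wang, Ou and Yang~\cite{WOY1,WOY2} studied rotationally symmetric maps from round and conformally deformed two-spheres. The results closest to Theorem~\ref{thB} are the quantization estimates of Topping~\cite{Top} and Waldron~\cite{Wal} for almost harmonic maps $\s^2\to\s^2$ of bounded energy. Here no energy bound is assumed, the target has any dimension and the constant is optimal.

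Our tool is the circle of connections which Pohlmeyer~\cite{Poh}, Uhlenbeck~\cite{Uhl} and Hitchin~\cite{Hit} attach to a harmonic map. That the energy of a harmonic two-sphere is a topological invariant of this family goes back to Valli~\cite{Val}, and the associated holomorphic bundles appear in~\cite{Ana}. A different, local, loop group formulation of biharmonicity was proposed by Urakawa~\cite{Ura}. We use the family for maps which are not harmonic, when its curvature is essentially the tension field, and proceed in three steps:
\begin{enumerate}
\item While $\int_M|\tau(\phi)|\,v_g<4\pi$, a Bochner inequality keeps the connections holomorphically trivial. This gives the barrier, and a Cauchy formula for $d\phi$ gives coercivity.
\item For maps into $\s^3$, a degree argument allows us to prescribe one half of one connection of the family. We prescribe an abelian connection with curvature of constant length.
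\item The resulting map is an equality case of the Bochner inequality, which forces it to be biharmonic of index one.
\end{enumerate}

\section{The family of connections}

Let $\g=\mathfrak{so}(n+1,\cx)$, with the Hermitian product $\langle X,Y\rangle=\frac12\tr(XY^*)$, and identify it with $\Lambda^2\cx^{n+1}$ by $x\cw y=xy^T-yx^T$. If $x$ and $y$ are real and orthogonal, then $f=x\cw y$ has norm $|x||y|$, and the eigenvalues of the Hermitian operator $i\ad f$ are $0$ and $\pm|f|$. The $(1,0)$ and $(0,1)$ parts of a $1$-form $B$ are denoted by $B'$ and $B''$, so that $*B=-iB'+iB''$. Norms $\|\cdot\|_p$ are those of $L^p(M,g)$.

For $\phi\in\mathcal M_n$, regarded as a map into $\R^{n+1}$, put $\Psi=\phi\cw d\phi\in W^{1,2}$ and, with $\lambda=e^{i\theta}$:
$$A_\theta=(1-\cos\theta)\Psi-\sin\theta\,{*\Psi}=(1-\lambda^{-1})\Psi'+(1-\lambda)\Psi'' .$$
Let $D=D_\theta$ denote the orthogonal connection $d+A_\theta$, and also its exterior derivative on $\g$-valued forms.

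\begin{proposition}\label{curv}
The curvature of $D_\theta$ is $fv_g$, where $f=-\sin\theta\;\phi\cw\tau(\phi)$.
\end{proposition}

\begin{proof}
The reflection $R=\mathrm{Id}-2\phi\phi^T$ satisfies $R^{-1}dR=2\Psi$, so $d\Psi=-2\Psi\wedge\Psi$. As $*\Psi\wedge*\Psi=\Psi\wedge\Psi$ and $\Psi\wedge*\Psi+*\Psi\wedge\Psi=0$, we have $A_\theta\wedge A_\theta=2(1-\cos\theta)\Psi\wedge\Psi$. The curvature is thus $-\sin\theta\,d{*\Psi}$, and $d{*\Psi}=(\phi\cw\tau(\phi))v_g$.
\end{proof}

Put:
$$\mu=4\pi-\int_M|f|\,v_g=4\pi-|\sin\theta|\,\|\tau(\phi)\|_1 .$$
As in B\"ar's estimate for the Dirac operator~\cite{Bar}, we redistribute the Gaussian curvature $K$ by a conformal change. By Gauss--Bonnet, there is a unique $w\in W^{2,2}$ of mean zero with $\Delta w=|f|+\mu/|M|-K$. The metric $\hat g=e^{2w}g$ has curvature form $(|f|+\mu/|M|)v_g$, and:
\begin{equation}\label{wbound}
\|w\|_\infty\leq C(g)\big(1+\|\tau(\phi)\|_2\big).
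\end{equation}
Let $\hat\nabla=\hat\nabla'+\hat\nabla''$ be the connection induced by $\hat g$ and $D$ on $\g$-valued $(1,0)$-forms.

\begin{proposition}\label{boch}
For any $\g$-valued $(1,0)$-form $\beta$ of class $W^{1,2}$, and whatever the sign of $\mu$:
\begin{equation}\label{eqboch}
\int_M|\hat\nabla'\beta|^2_{\hat g}\,v_{\hat g}+\frac{\mu}{|M|}\int_Me^{-2w}|\beta|^2\,v_g\leq\int_Me^{-2w}|D\beta|^2\,v_g .
\end{equation}
Equality holds if and only if $i[f,\beta]=|f|\beta$.
\end{proposition}

\begin{proof}
In a conformal coordinate $z=x+iy$, write $\hat g=e^{2u}|dz|^2$. On the coefficient of $dz$, we have $\hat\nabla_z=D_z-2u_z$ and $\hat\nabla_{\bar z}=D_{\bar z}$, so that:
$$[\hat\nabla_{\bar z},\hat\nabla_z]\,dx\wedge dy=\frac12\Big(|f|+\frac{\mu}{|M|}-i\ad f\Big)v_g .$$
Since $|dz|^2_{\hat g}=2e^{-2u}$, integration by parts gives:
$$\int_M\big(|\hat\nabla''\beta|^2_{\hat g}-|\hat\nabla'\beta|^2_{\hat g}\big)v_{\hat g}=\int_Me^{-2w}\Big(\big(|f|+\tfrac{\mu}{|M|}\big)|\beta|^2-\langle i[f,\beta],\beta\rangle\Big)v_g .$$
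With $K+\Delta w$ in place of $|f|+\mu/|M|$, this identity holds for all smooth conformal factors, orthogonal connections and forms. It extends by density to our regularity, because $W^{1,2}\subset L^4$ and $W^{2,2}\subset C^0$. Finally, $|\hat\nabla''\beta|^2_{\hat g}\,v_{\hat g}=e^{-2w}|D\beta|^2v_g$ and $i\ad f\leq|f|$.
\end{proof}

\begin{corollary}\label{L4}
Assume that $\|\tau(\phi)\|_2\leq\Lambda$, $\mu>0$ and $D\beta=fv_g$. Then:
$$\|\beta\|_4\leq C(g,\Lambda)\,\mu^{-1/2}\,\|\tau(\phi)\|_2 .$$
\end{corollary}

\begin{proof}
Let $y=e^{-w}|\beta|=|\beta|_{\hat g}$. By \eqref{wbound}, \eqref{eqboch} and Kato's inequality, $\|dy\|_2^2+\mu\|y\|_2^2\leq C\|\tau(\phi)\|_2^2$. As $\mu\leq4\pi$, the Sobolev inequality concludes.
\end{proof}

Solutions of $D\beta=fv_g$ come from holomorphic frames. Fix $x_0\in M$, and let $\mathcal G$ be the complex Banach Lie group of maps $\Gamma\in W^{1,4}(M,SO(n+1,\cx))$ with $\Gamma(x_0)=\mathrm{Id}$. A $\g$-valued $(0,1)$-form $B\in L^4$ will be called {\em trivial} if $\bar\partial\Gamma+B\Gamma=0$ for some $\Gamma\in\mathcal G$, its {\em frame}.

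\begin{proposition}\label{frames}
i) The trivial forms are an open subset of $L^4$. The frame is unique and depends holomorphically on $B$.
\newline ii) If trivial forms $B_j$ converge to $B$ in $L^4$, and their frames are such that $\partial\Gamma_j\,\Gamma_j^{-1}$ is bounded in $L^4$, then $B$ is trivial.
\newline iii) If $A_\theta''$ is trivial, with frame $\Gamma_\theta$, then:
\begin{equation}\label{beta}
\beta_\theta=d\Gamma_\theta\,\Gamma_\theta^{-1}+A_\theta=\partial\Gamma_\theta\,\Gamma_\theta^{-1}+(1-\lambda^{-1})\Psi'
\end{equation}
is a $(1,0)$-form of class $W^{1,2}$ and $D\beta_\theta=fv_g$.
\end{proposition}

\begin{proof}
i) For two frames of $B$, the map $\Gamma_1^{-1}\Gamma_2$ is holomorphic, hence equal to $\mathrm{Id}$. The holomorphic map $\Gamma\mapsto-\bar\partial\Gamma\,\Gamma^{-1}$ has derivative $\Gamma\xi\mapsto-\Gamma(\bar\partial\xi)\Gamma^{-1}$. This is an isomorphism, as $M$ has genus zero and $\xi(x_0)=0$, so the inverse function theorem applies.

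ii) The forms $d\Gamma_j\,\Gamma_j^{-1}$, and therefore $d\log|\Gamma_j|$, are bounded in $L^4$. By Morrey's inequality, $\Gamma_j$ is bounded uniformly, and then in $W^{1,4}$. A weak limit is a frame of $B$.

iii) Since $\bar\partial\Gamma_\theta=-A''_\theta\Gamma_\theta\in W^{1,2}$, the frame is of class $W^{2,2}$. The connection $d+A_\theta-\beta_\theta$ is flat and $\beta_\theta\wedge\beta_\theta=0$, whence $fv_g-D\beta_\theta=0$.
\end{proof}

\section{The barrier}

We work on the open set:
$$\mathcal O=\{\phi\in\mathcal M_n:\|\tau(\phi)\|_1<4\pi\},$$
which contains $\{E^2<c_M\}$ by the Cauchy--Schwarz inequality.

\begin{proposition}\label{inv}
There is a locally constant function $\mathcal E:\mathcal O\to\R$ such that, whenever $\|\tau(\phi)\|_2\leq\Lambda$:
$$|E(\phi)-\mathcal E(\phi)|\leq C(g,\Lambda)\,\frac{\|\tau(\phi)\|_2\,\sqrt{E(\phi)}}{\sqrt{4\pi-\|\tau(\phi)\|_1}} .$$
\end{proposition}

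\begin{proof}
Let $\phi\in\mathcal O$. The set of $\theta$ for which $A''_\theta$ is trivial contains $0$ and is open. It is closed by Proposition~\ref{frames} and Corollary~\ref{L4}, since $\mu\geq4\pi-\|\tau(\phi)\|_1$. So $\Gamma_\theta\in\mathcal G$ exists for all $\theta$, and it is smooth in $(\theta,\phi)$ and $2\pi$-periodic in $\theta$. With $\omega=d\Gamma_\theta\,\Gamma_\theta^{-1}$, define:
$$\mathcal E(\phi)=\frac1{8\pi}\,\mathrm{Re}\int_0^{2\pi}\!\!\int_M\tr(\partial_\theta\omega\wedge\omega)\,d\theta .$$
Along a smooth curve $\phi_t$ in $\mathcal O$, we have $\partial_t\omega=\Gamma\,d(\Gamma^{-1}\partial_t\Gamma)\,\Gamma^{-1}$, and likewise for $\partial_\theta\omega$. An integration by parts in $\theta$ and Stokes' theorem on $M$ give:
$$\frac{d}{dt}\mathcal E(\phi_t)=\frac1{4\pi}\,\mathrm{Re}\int_0^{2\pi}\!\!\int_M\tr\big(d(\Gamma^{-1}\partial_\theta\Gamma)\wedge d(\Gamma^{-1}\partial_t\Gamma)\big)\,d\theta=0 .$$
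Next, $\tr(\Psi\wedge*\Psi)=-2|d\phi|^2v_g$, so that:
$$\tr(\partial_\theta A_\theta\wedge A_\theta)=2(1-\cos\theta)|d\phi|^2v_g .$$
Substituting $\omega=\beta_\theta-A_\theta$, where $\beta_\theta$ has type $(1,0)$, and integrating by parts in $\theta$ again:
$$\mathcal E(\phi)=E(\phi)-\frac1{4\pi}\,\mathrm{Re}\int_0^{2\pi}\!\!\int_M\tr(\partial_\theta A_\theta\wedge\beta_\theta)\,d\theta .$$
The estimate follows from $|\partial_\theta A_\theta|=|d\phi|$ and Corollary~\ref{L4}.
\end{proof}

\begin{corollary}
If $c<c_M$, the energy is bounded on each connected component of $\{E^2<c\}$.
\end{corollary}

\begin{example}[Parallel spheres]\label{par}\quad
\newline On the unit sphere $M=\s^2$, the maps $\phi_s(x)=(\sin s\;x,\cos s)\in\s^3$, for $0\leq s\leq\pi/2$, join a constant to the equator. Their tension fields have constant length $\sin2s$. The largest bienergy is $2\pi=c_M$, and it is reached at the tropic $s=\pi/4$.
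\end{example}

\begin{proof}[Proof of Theorem~\ref{thB}]
By Proposition~\ref{inv}, $\mathcal E=E$ on harmonic maps. A path joining harmonic maps of different energies must therefore leave $\mathcal O$. The statement on the round metric follows from Example~\ref{par} and scaling.
\end{proof}

On the component of the constants, the frames extend to $|\lambda|<1$, and we obtain an estimate which does not degenerate at the boundary of $\mathcal O$.

\begin{proposition}\label{coerc}
Let $\phi$ belong to the component of the constant maps in $\mathcal O$, with $\|\tau(\phi)\|_2\leq\Lambda$. Then:
$$\|d\phi\|_4\leq C(g,\Lambda)\,\|\tau(\phi)\|_2 .$$
In particular, $\mathcal C_{c_M}$ is bounded in $W^{2,2}$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of $\phi\in\mathcal O$ such that $(1-\lambda)\Psi''$ is trivial for all $|\lambda|\leq1$. It is open and contains the constants. For $\phi\in\mathcal P$, let $\Gamma(\lambda)$ be the frame and $\eta(\lambda)=\partial\Gamma(\lambda)\,\Gamma(\lambda)^{-1}$. This is an $L^4$-valued holomorphic function near the closed unit disc.

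Suppose that $\phi_j\in\mathcal P$ converges to $\phi\in\mathcal O$. By \eqref{beta} and Corollary~\ref{L4}, $\|\eta_j(\lambda)\|_4$ is uniformly bounded on the unit circle, hence on the disc by the maximum principle. Proposition~\ref{frames}~ii) shows that $\phi\in\mathcal P$. So $\mathcal P$ is also closed in $\mathcal O$, and it contains the component of the constants.

For $\phi\in\mathcal P$, the holomorphic function $\lambda\eta(\lambda)+(\lambda-1)\Psi'$ equals $\lambda\beta_\theta$ on the circle and $-\Psi'$ at the origin. We multiply it by $1+\lambda^2$ and take the mean value:
$$\Psi'=-\frac1{2\pi}\int_0^{2\pi}(1+e^{2i\theta})\,e^{i\theta}\beta_\theta\,d\theta .$$
Now $|1+e^{2i\theta}|=2|\cos\theta|$, while $\mu\geq4\pi(1-|\sin\theta|)\geq2\pi\cos^2\theta$. By Corollary~\ref{L4}, the $L^4$ norm of the integrand is at most $C\|\tau(\phi)\|_2$, and $|d\phi|=\sqrt2\,|\Psi'|$ gives the estimate. The last assertion follows from $\Delta\phi=|d\phi|^2\phi-\tau(\phi)$.
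\end{proof}

\section{The construction}

In this section $n=3$, and $\s^3$ is the group of unit quaternions. The Lie algebra $\mathfrak{so}(4)$ is the sum of two ideals isomorphic to $\mathrm{Im}\,\mathbb H$, a pair $(a_1,a_2)$ acting by $x\mapsto a_1x-xa_2$. For $v\perp\phi$, the element $\phi\cw v$ is the pair $(-\frac12v\phi^{-1},\frac12\phi^{-1}v)$. Hence the second component of $A_{\pi/2}$ is:
$$a(\phi)=\tfrac12(\alpha-*\alpha),\qquad\alpha=\phi^{-1}d\phi ,$$
and its curvature is $-\frac12\phi^{-1}\tau(\phi)\,v_g$ by Proposition~\ref{curv}.

Let $\mathcal A$ be the Hilbert space of $\mathrm{Im}\,\mathbb H$-valued $1$-forms of class $W^{1,2}$, regarded as connections, with the Yang--Mills functional $\mathcal Y(A)=2\int_M|F_A|^2v_g$, where the norm is the quaternionic one. Then $\mathcal Y(a(\phi))=E^2(\phi)$.

We want to prescribe $a(\phi)$ up to gauge. Let $\mathcal X$ be the Hilbert manifold of pairs $(p,q)\in\mathcal M_3\times\mathcal M_3$ with $p(x_0)=q(x_0)=1$. Write $P=p^{-1}dp$, $Q=q^{-1}dq$ and $\phi=qp^{-1}$, so that $Q-P=p^{-1}\alpha p$, and define $\Theta:\mathcal X\to\mathcal A$ by:
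$$\Theta(p,q)=p^{-1}a(\phi)p+p^{-1}dp=\tfrac12(P+Q)+\tfrac12{*(P-Q)} .$$

\begin{proposition}\label{fred}
i) The map $\Theta$ is smooth and Fredholm of index zero, and its derivative at $(1,1)$ is invertible.
\newline ii) If $\Theta(p_j,q_j)$ converges in $\mathcal A$ and $d\phi_j$ is bounded in $L^4$, a subsequence of $(p_j,q_j)$ converges in $\mathcal X$.
\newline iii) If $\Theta(p,q)$ is smooth, so are $p$ and $q$.
\end{proposition}

\begin{proof}
i) In the direction $(p\xi,q\zeta)$, the variations of $P$ and $Q$ are $d\xi+[P,\xi]$ and $d\zeta+[Q,\zeta]$. The bracket terms are compact operators $W^{2,2}\to W^{1,2}$, as one sees by approximating $P$ and $Q$ by smooth forms, and they vanish at $(1,1)$. The remaining operator is $\frac12d(\xi+\zeta)+\frac12{*d(\xi-\zeta)}$, which is invertible by the Hodge decomposition.

ii) The forms $P$ and $Q$ solve the elliptic system:
\begin{equation}\label{hodge}
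\begin{aligned}
dP&=-P\wedge P,&\qquad d{*P}&=d{*\Theta}+d\Theta+Q\wedge Q,\\
dQ&=-Q\wedge Q,& d{*Q}&=d{*\Theta}-d\Theta-P\wedge P .
\end{aligned}
\end{equation}
By hypothesis, $Q_j-P_j$ is bounded in $L^4$, and so is $P_j+Q_j=2\Theta_j-*(P_j-Q_j)$. Then \eqref{hodge} bounds $P_j$ and $Q_j$ in $W^{1,2}$. A subsequence converges in $L^4$ and, by \eqref{hodge} again, in $W^{1,2}$. From $dp_j=p_jP_j$, a further subsequence of $p_j$ converges uniformly, then in $W^{1,4}$, then in $W^{2,2}$. The same holds for $q_j$.

iii) As $P$ and $Q$ lie in every $L^r$, $r<\infty$, this follows by bootstrapping \eqref{hodge}.
\end{proof}

We use the degree of Smale~\cite{Sma}: a smooth proper Fredholm map of index zero between separable Hilbert manifolds, with connected target, has a dense set of regular values, and the parity of the number of preimages is the same for all of them. Let $\mathcal B_c$ be the component of $0$ in $\{\mathcal Y<c\}$, and:
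$$\mathcal U_c=\{(p,q)\in\mathcal X:\ qp^{-1}\in\mathcal C_c,\ \Theta(p,q)\in\mathcal B_c\}.$$

\begin{proposition}\label{deg}
If $\mathcal C_c$ is bounded in $W^{2,2}$, then $\Theta:\mathcal U_c\to\mathcal B_c$ is proper and has odd degree. In particular, it is surjective.
\end{proposition}

\begin{proof}
Let $(p_j,q_j)\in\mathcal U_c$ and $\Theta(p_j,q_j)\to A\in\mathcal B_c$. A subsequence converges by Proposition~\ref{fred}. The limit $\phi$ has bienergy $\mathcal Y(A)<c$, so it lies in $\mathcal C_c$. This proves properness.

If $\Theta(p,q)=0$, the map $\phi$ is harmonic. Its orbit under the connected group of M\"obius transformations of $M$ stays in $\mathcal C_c$, and is unbounded unless $\phi$ is constant. So $\phi=1$ and $P=Q=0$. The only preimage of $0$ is thus $(1,1)$, which is a regular point.
\end{proof}

We now describe the connection to be prescribed. Put $\rho=4\pi/|M|$.

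\begin{proposition}\label{abel}
There exist a smooth $A_*\in\mathcal A$ and a smooth map $N:M\to\s^2\subset\mathrm{Im}\,\mathbb H$ such that:
\newline i) $dN+[A_*,N]=0$ and $F_{A_*}=-\frac12\rho Nv_g$, so that $\mathcal Y(A_*)=c_M$;
\newline ii) some non-zero smooth $(1,0)$-form $\beta_*$, with values in $\mathrm{Im}\,\mathbb H\otimes\cx$, satisfies $d_{A_*}\beta_*=0$;
\newline iii) $A_*$ lies in the closure of $\mathcal B_{c_M}$.
\end{proposition}

\begin{proof}
Let $N$ be an orientation preserving conformal diffeomorphism, with Jacobian $\rho_0$, and let $b=\frac12N^{-1}dN$. Conformality reads $*dN=-N\times dN$, and one has:
$$dN+[b,N]=0,\quad db=-2b\wedge b,\quad b\wedge b=\tfrac12\rho_0Nv_g,\quad N\times b=-{*b}.$$
Solve $\Delta u=\rho-\rho_0$ and put $A_*=b+\frac12(*du)N$. Then $N$ is parallel and $F_{A_*}=-\frac12(\rho_0+\Delta u)Nv_g$, which is i). Moreover:
$$d_{A_*}(e^ub)=e^u\big(du\wedge b+*du\wedge(N\times b)\big)=e^u(du\wedge b-*du\wedge*b)=0 .$$
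As $N$ is parallel, $*(e^ub)=-N\times e^ub$ is closed too, and $\beta_*=e^u(b+i{*b})$ satisfies ii).

The curvature of $A_*+te^ub$ is $-\frac12(\rho-t^2e^{2u}\rho_0)Nv_g$, so $\mathcal Y(A_*+te^ub)<c_M$ for small $t\neq0$. To obtain iii), it remains to see that $\{\mathcal Y<c_M\}$ is connected, a fact from the Morse theory of Atiyah and Bott~\cite{AB}. By R{\aa}de's theorem~\cite{Rad}, the Yang--Mills flow of a $W^{1,2}$ connection on a closed surface exists for all time, is continuous in $W^{1,2}$, does not increase $\mathcal Y$, and converges in $W^{1,2}$ to a Yang--Mills connection. If the limit is not flat, $*F$ is parallel and non-zero, and its eigenline bundles have degrees $\pm\frac1{2\pi}\int_M|F|\,v_g$. This forces $\mathcal Y\geq c_M$. Hence any connection with $\mathcal Y<c_M$ flows to a flat one. The flat connections are the forms $p^{-1}dp$, and they are a connected set since $\pi_2(\s^3)=0$.
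\end{proof}

\begin{theorem}\label{exist}
The closure of $\mathcal C_{c_M}$ contains a smooth map $\phi:M\to\s^3$ such that $|\tau(\phi)|=\rho$ and $D_{\pi/2}\beta_0=0$ for some non-zero smooth $\g$-valued $(1,0)$-form $\beta_0$.
\end{theorem}

\begin{proof}
Take $A_j\in\mathcal B_{c_M}$ converging to $A_*$. By Propositions~\ref{coerc} and~\ref{deg}, $A_j=\Theta(p_j,q_j)$ with $(p_j,q_j)\in\mathcal U_{c_M}$. By Proposition~\ref{fred}, a subsequence converges to a smooth pair with $\Theta(p,q)=A_*$. Comparing curvatures, the map $\phi=qp^{-1}$ satisfies:
\begin{equation}\label{tauN}
\phi^{-1}\tau(\phi)=\rho\,pNp^{-1}.
\end{equation}
For $\beta_0$ we take $p\beta_*p^{-1}$, placed in the second ideal of $\mathfrak{so}(4,\cx)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
In view of Proposition~\ref{coerc} and Theorem~\ref{exist}, whose map is the one of Theorem~\ref{thA}, we must show that $\mathcal C_c$ is unbounded for $c>c_M$. It is enough to treat $n=3$. Assume that $\mathcal C_c$ is bounded. Then $A_*\in\mathcal B_c$ and the fibre $Z=\Theta^{-1}(A_*)\cap\mathcal U_c$ is compact. We contradict Proposition~\ref{deg} by showing that the degree is even.

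With $N_0=N(x_0)$, consider the involutions $\sigma(p,q)=(N_0^{-1}pN,N_0^{-1}qN)$ of $\mathcal X$ and $\sigma_0(B)=N^{-1}BN$ of $\mathcal A$. Since $N$ is parallel for $A_*$:
$$\Theta\circ\sigma-A_*=\sigma_0(\Theta-A_*).$$
The map $\sigma$ replaces $\phi$ by $N_0^{-1}\phi N_0$, and changes $\Theta$ by a gauge transformation which fixes $A_*$, so it preserves $\mathcal U_c$ and $Z$. It has no fixed point on $Z$. Indeed, at such a point $\phi$ would commute with $N_0$, so $\phi=e^{hN_0}$ for a smooth function $h$. Then $|\tau(\phi)|=|\Delta h|$ would vanish somewhere, against \eqref{tauN}.

Choose a finite dimensional subspace $Y\subset\mathcal A$ which, together with the image of $d\Theta$, spans $\mathcal A$ at each point of $Z$. Choose also bounded smooth functions $\chi_1,\dots,\chi_k$ on $\mathcal X$, without common zero on $Z$ and with $\chi_j\cdot(\chi_j\circ\sigma)=0$. For $y\in Y^k$, put:
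$$\Theta_y=\Theta+\sum_{j=1}^k\big(\chi_j\,y_j+(\chi_j\circ\sigma)\,\sigma_0y_j\big).$$
This map has the same equivariance as $\Theta$. Over a small ball centred at $(A_*,0)$, the map $(x,y)\mapsto(\Theta_y(x),y)$, with $x\in\mathcal U_c$, is proper and Fredholm of index zero, with the same degree as $\Theta$. For small $y$, the fibre $\Theta_y^{-1}(A_*)$ is close to $Z$, so $\sigma$ acts freely on it. Since $(x,y)\mapsto\Theta_y(x)$ is a submersion along $Z\times\{0\}$, Sard's theorem gives a small $y$ for which $A_*$ is a regular value of $\Theta_y$. Its fibre has an even number of points.
\end{proof}

\section{The index}

Theorem~\ref{thA} is a consequence of Theorem~\ref{exist} and of the next proposition, applied to $\s^3\subset\s^n$.

\begin{proposition}
Let $\phi:M\to\s^n$ be a smooth map with $|\tau(\phi)|=\rho$. Assume that the space $\mathcal H$ of smooth $\g$-valued $(1,0)$-forms $\beta$ with $D_{\pi/2}\beta=0$ contains a non-zero element $\beta_0$. Then $\phi$ is biharmonic and its index is one.
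\end{proposition}

\begin{proof}
Write $D=D_{\pi/2}$ and $\tau(\phi)=\rho\nu$. Let $\phi_t$ be a variation of $\phi$ with field $V$, and let $\vartheta\in\R$. Denote by $D^t=d+A^t$ the connection of $\phi_t$ at the angle $\pi/2+t\vartheta$, for which $\mu_t=4\pi-\cos(t\vartheta)\|\tau(\phi_t)\|_1$. If $\beta_t\to\beta_0$ smoothly, \eqref{wbound} and \eqref{eqboch} give $\mu_t\leq C\|D^t\beta_t\|_2^2$ for small $t$. By Cauchy--Schwarz:
\begin{equation}\label{key}
\cos^2(t\vartheta)\,E^2(\phi_t)\geq\frac{(4\pi-\mu_t)^2}{2|M|}\geq c_M-C\|D^t\beta_t\|^2_2 .
\end{equation}
With $\vartheta=0$ and $\beta_t=\beta_0$, this reads $E^2(\phi_t)\geq E^2(\phi)-Ct^2$, for both signs of $t$. So $\phi$ is biharmonic.

We claim that $\mathcal H=\cx\beta_0$. For $\phi$ itself, $\mu=0$ and $f=-\rho\,\phi\cw\nu$. By Proposition~\ref{boch}, every $\beta\in\mathcal H$ is $\hat\nabla$-parallel and satisfies $i[f,\beta]=\rho\beta$. Let $\Pi$ be the complexified orthogonal complement of $\phi$ and $\nu$, and let $s=\phi+i\nu$, so that $ifs=\rho s$. Then, locally, $\beta=(s\cw y)\,dz$ with $y\in\Pi$. For a real tangent vector $X$, the $\Lambda^2\Pi$ component of $\hat\nabla_X\beta=0$ is:
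\begin{equation}\label{line}
(D_Xs)^{\Pi}\cw y=0,\qquad\text{where}\quad(D_Xs)^\Pi=\big({*d\phi}(X)\big)^\Pi+i\nabla^\phi_X\nu .
\end{equation}
The $1$-form $\kappa=\langle d\phi,\nu\rangle$ satisfies:
\begin{equation}\label{div}
\Div\kappa=\rho+\langle d\phi,\nabla^\phi\nu\rangle .
\end{equation}
Integrating, we see that $\nabla^\phi_X\nu\neq0$ for some vector $X$. At its base point, \eqref{line} confines $y$ to a fixed complex line. A parallel section is determined by one of its values, and the claim follows.

Let $\dot A=\frac{d}{dt}A^t|_{t=0}$, which is linear in $(V,\vartheta)$, and define the real linear map:
$$\ell(V,\vartheta)=\int_M\tr(\dot A\wedge\beta_0)\in\cx .$$
By Serre duality, the equation $D\beta_1=-[\dot A\wedge\beta_0]$ has a solution of type $(1,0)$ if and only if, for every $\g$-valued function $\xi$ with $D''\xi=0$:
$$0=\int_M\tr\big([\dot A\wedge\beta_0]\,\xi\big)=\int_M\tr\big(\dot A\wedge[\beta_0,\xi]\big).$$
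But $[\beta_0,\xi]\in\mathcal H=\cx\beta_0$, so a solution exists as soon as $\ell(V,\vartheta)=0$. In that case $\beta_t=\beta_0+t\beta_1$ satisfies $D^t\beta_t=O(t^2)$, and the terms of order two in \eqref{key} give:
$$(I(V),V)-2c_M\vartheta^2\geq0\qquad\text{on }\ker\ell .$$
If $I$ were negative definite on a plane $L$, the left-hand side would be negative definite on $L\oplus\R$. This three-dimensional space meets $\ker\ell$ non-trivially, a contradiction. The index is therefore at most one.

Finally, take $\phi_t=\cos t\,\phi+\sin t\,\nu$. By \eqref{bih} and \eqref{div}, the Laplacians of $\phi$ and $\nu$, as maps into $\R^{n+1}$, are:
$$\Delta\phi=|d\phi|^2\phi-\rho\nu,\qquad\Delta\nu=|d\phi|^2\nu-(\rho-2\Div\kappa)\phi .$$
Hence $\tau(\phi_t)=(\rho\cos2t+2\sin^2t\,\Div\kappa)(\cos t\,\nu-\sin t\,\phi)$ and:
$$E^2(\phi_t)=c_M\cos^22t+2\sin^4t\int_M(\Div\kappa)^2\,v_g .$$
Thus $(I(\nu),\nu)=-8c_M<0$, and the index is exactly one.
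\end{proof}

\begin{remark}
By \eqref{tauN}, $\phi^{-1}\nu$ is parallel for $a(\phi)$. In terms of the cross product of $\s^3$, defined by left translation, our maps therefore solve the first order system:
$$\nabla^\phi\nu=(*d\phi)\times\nu .$$
Its divergence is Equation~\eqref{bih} for $\nu$, which gives a second proof that they are biharmonic.
\end{remark}

Our arguments use the genus of $M$ in an essential way, and say nothing about other surfaces. For a non-round metric, they show that $c_M$ is a critical value of index one, a lower bound for the mountain pass and the threshold of coercivity. They do not provide a path, at that level, which ends at a non-constant harmonic map. We expect that such paths exist:

\begin{conjecture}
For every metric on the two-sphere and every $n\geq3$, the min-max value of the bienergy between a constant map and a conformal parametrisation of a great two-sphere of $\s^n$ equals $8\pi^2/|M|$.
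\end{conjecture}

\end{document}
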